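\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\Lie}{{\cal L}}
\begin{document}

\begin{center}
{\large\bf Linearization of nonlinear global supersymmetry\\
in curved spacetime to all orders}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We linearize the nonlinear supersymmetry (NL SUSY) of the superon-graviton
model (SGM) off shell and to all orders in the Nambu-Goldstone fermion $\psi$.
For every number $N$ of supersymmetries we construct generally covariant
supertranslations which give an exact homogeneous transformation law of
superfields. They keep the graviton elementary and the SUSY parameter global,
and they contain $\psi$ only through the supervielbein.
We then prove that a linearization with the standard torsion constraint of
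supergravity exists if and only if $N\le4$. It always needs a compensating
coordinate transformation, which can be postponed to order $\psi^3$ but no
further. For $N=1$ we express the old minimal multiplet and a chiral multiplet
as finite polynomials in $\psi$ and its derivative, and show that their usual
supergravity action reduces exactly to the SGM action. The reduction is a
consistent truncation, not an equivalence: $N=1$ SGM is the sector of
de Sitter supergravity in which the unitary-gauge gravitino vanishes.
\end{abstract}

\newpage

The superon-graviton model (SGM) \cite{KS} carries the Volkov-Akulov (VA)
nonlinear (NL) realization of supersymmetry (SUSY) \cite{VA} over to curved
spacetime. Its action has the Einstein-Hilbert (EH) form in a vierbein built
from the graviton and $N$ Nambu-Goldstone (NG) fermions $\psi$, and the case
$N=10$ was proposed as a composite unified model. In flat spacetime the VA
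model is connected with linear (L) supermultiplets by SUSY invariant relations
\cite{IK}. These are found by shifting the superspace coordinates so that
superfields transform homogeneously, and then setting the shifted components
equal to constants.

For SGM this programme has been carried out only in part. Shima, Tsuda and
Sawaguchi \cite{STS} studied $N=1$ through order $\psi^2$ and suggested an
$80+80$ multiplet. Shima and Tsuda \cite{ST} obtained, also for $N=1$, a
homogeneous transformation law from supertranslations which depend explicitly
on $\psi$. To embed these in supergravity (SUGRA) they needed a frame rotation
mixing vector and spinor indices. They left open the L supermultiplet, the
invariant relations, the action, and the connection with the theories of
Refs.\cite{LR}. Possible composite fields were discussed further in
\cite{ST13}, and the reviews \cite{S20} list the linearization in curved
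spacetime as unsolved.

Much more is known when the gravitino is an independent field.
Spontaneously broken local SUSY \cite{VS,LR} was related to curved $N=1$
superspace by Ivanov and Kapustnikov \cite{IK2}. It has since been developed as
de Sitter SUGRA \cite{dS}, as a goldstino brane \cite{brane}, and by the
St\"uckelberg procedure \cite{Stu}. From these works we borrow the idea of
building superspace around the hypersurface occupied by the NG fermion. They do
not treat SGM, which has no gravitino and has its own transformation law of the
vierbein.

In this letter we solve the off-shell linearization problem of SGM.
We find the necessary and sufficient condition for a homogeneous transformation
law (statement (I) below) and construct an exact linearization for all $N$ (II).
We then determine when the torsion constraint of SUGRA can be imposed (III).
For $N=1$ we give the invariant relations and the L SUSY action (IV), and we
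settle the relation with Refs.\cite{LR}.

Let us first recall the SGM multiplet. We put $\chi=\kappa\psi$ and
$\br{\zeta}{\eta}^a=i\sum_{j=1}^N\bar\zeta^j\gamma^a\eta^j$, which is
antisymmetric in the anticommuting Majorana spinors $\zeta,\eta$.\footnote{
The indices $a,b$ are flat and $\mu,\nu$ are curved. Unless two-component
notation is announced, $\alpha,\beta$ run over all $4N$ spinor components.
Forms are evaluated only on even vector fields (with Grassmann-valued
coefficients), so the usual formulas for $d$, the contraction $\iota$ and the
Lie derivative $\Lie$ hold without extra signs. A vertical bar means $\theta=0$.
We set $8\pi G=c=1$ and drop boundary terms.}
For a constant spinor $\zeta$ the NL SUSY transformations are \cite{KS}
\be
\delta_\zeta\chi=\zeta+\xi^\mu\partial_\mu\chi,\qquad
\delta_\zeta e^a=\iota_\xi de^a,\qquad
\xi^\mu=-\br{\zeta}{\chi}^a e_a{}^\mu .
\label{NL}
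\ee
The unified vierbein $w^a=e^a-\br{\chi}{d\chi}^a$ and the one-form $d\chi$ obey
\be
\delta_\zeta w^a=\Lie_\xi w^a,\qquad \delta_\zeta d\chi=\Lie_\xi d\chi ,
\label{wtr}
\ee
and the action is
\be
S_{\rm SGM}=-\int d^4x\,\det w\,
\Big(\frac12\Omega+\frac1{\kappa^2}\Big),
\label{SGM}
\ee
where $\Omega$ is the scalar curvature of $w$. The commutator
$[\delta_1,\delta_2]$ is the general coordinate transformation (GCT) with
parameter
\be
\Xi=\delta_1\xi_2-\delta_2\xi_1-[\xi_1,\xi_2],\qquad
\Xi^a\equiv e^a(\Xi)=2\br{\zeta_1}{\zeta_2}^a-de^a(\xi_1,\xi_2).
\label{Xi}
\ee

We call a quantity {\it local} if it is a formal power series in $\chi$ and its
derivatives, each order of which depends smoothly on finitely many derivatives
of the fields, with no explicit $x$ and no odd constant other than $\zeta$.
We call it {\it covariant} if a GCT of $(e,\chi)$ acts on it by the Lie
derivative along $x$. By a {\it linearization} we mean a vector field $X_\zeta$
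(the supertranslation, linear in $\zeta$) and a supervielbein
$E^A=(E^a,E^\alpha)$ on a superspace $(x^\mu,\theta^\alpha)$, both local and
covariant, with the following two properties.

\noindent
(a) The law $\delta_\zeta\Phi=X_\zeta\Phi$ represents the SGM algebra on scalar
superfields, i.e.,
\be
\delta_1X_2-\delta_2X_1-[X_1,X_2]=\Xi^\mu\partial_\mu .
\label{closure}
\ee
(b) For some local matrix $L$,
\be
\delta_\zeta E^a=\Lie_XE^a+L^a{}_bE^b,\qquad
E^a{}_\mu|=e^a{}_\mu+O(\chi^2),\qquad
E^\alpha(X)|=\zeta^\alpha+O(\chi^2).
\label{b}
\ee
Thus the graviton is elementary at leading order, as assumed in \cite{ST}.
Nothing is assumed about auxiliary fields. We write
\be
k^a=E^a(X)|,\qquad \epsilon^\alpha=E^\alpha(X)|
\ee
for the parameters of the compensating (supercovariant) GCT and of SUSY.
A linearization is {\it standard} if
\be
dE^a(Y_1,Y_2)=-2\br{E(Y_1)}{E(Y_2)}^a
\quad\mbox{whenever}\quad E^b(Y_1)=E^b(Y_2)=0 ,
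\label{standard}
\ee
where the bracket contains the spinor components $E^\alpha(Y_j)$.
This is the usual dimension-zero torsion constraint of SUGRA \cite{WB,Howe}.
Ref.\cite{ST} imposed it at $\theta=0$, together with $k=0$ and $\epsilon=\zeta$.

Condition (a) is exactly what the method of \cite{IK,ST} requires.

\medskip\noindent
{\bf (I)} {\it A local covariant $X_\zeta$ satisfies Eq.(\ref{closure}) if and
only if there is a local covariant change $G$ of superspace coordinates, equal
to the identity at $\chi=0$, such that for every $\Phi$ the superfield
$\tilde\Phi=\Phi\circ G$ obeys}
\be
\delta_\zeta\tilde\Phi=\xi^\mu\partial_\mu\tilde\Phi .
\label{hom}
\ee

Indeed, let $\Delta_\zeta$ be $\delta_\zeta$ minus the GCT with parameter $\xi$.
Then $\Delta_\zeta w=0$, $\Delta_\zeta\chi=\zeta$ and
$\Delta_\zeta\Phi=U_\zeta\Phi$, where $U=X-\xi$. Covariance gives
$\delta_1X_2=\Delta_1X_2+[\xi_1,X_2]$, and likewise for $\xi_2$.
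Subtracting Eq.(\ref{Xi}) from Eq.(\ref{closure}), we get
\be
\Delta_1U_2-\Delta_2U_1-[U_1,U_2]=0 ,
\ee
so the $\Delta_\zeta$ commute on $w$, $\chi$ and $\Phi$. Define
\be
\tilde\Phi(x,\theta)=\big(e^{-\Delta_\eta}\Phi\big)(x,\theta)\Big|_{\eta=\chi(x)},
\ee
where the constant spinor $\eta$ is replaced by $\chi(x)$ after the finite
exponential series has been evaluated. Under $\Delta_\zeta$ the variation of
$e^{-\Delta_\eta}\Phi$ is cancelled by the shift $\eta\to\eta+\zeta$.
Hence $\Delta_\zeta\tilde\Phi=0$, which is Eq.(\ref{hom}) because $\tilde\Phi$
is a scalar. The map $\Phi\mapsto\tilde\Phi$ preserves products and is the
identity at $\chi=0$, so it is a change of coordinates.
Conversely, Eqs.(\ref{hom}) and (\ref{Xi}) give
$[\delta_1,\delta_2]\tilde\Phi=\Xi^\mu\partial_\mu\tilde\Phi$. The same then
holds for $\Phi=\tilde\Phi\circ G^{-1}$, since $G$ is covariant. This proves (I).

Next we construct linearizations in the vielbein formalism. Let $\phi$ be a
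connection for a structure group which does not mix $E^a$ with $E^\alpha$.
We write $D=d+\phi$, $T=DE$ and $R=d\phi+\phi\wedge\phi$.
With $\varrho=\theta^\alpha\partial_\alpha$, the Wess-Zumino (WZ) gauge in its
normal-coordinate form \cite{normal} is
\be
E^a(\varrho)=0,\qquad E^\alpha(\varrho)=\theta^\alpha,\qquad\phi(\varrho)=0 .
\label{WZ}
\ee
We start from a {\it seed}. This is a set $(\tilde E,\tilde\phi,\tilde\Phi)$ in
WZ gauge on a superspace $(y,\vartheta)$, which has vierbein $w$ and whose
components are covariant functions of $w$, $d\chi$ and their derivatives only.
By Eq.(\ref{wtr}) the whole seed transforms homogeneously, i.e., by $\Lie_\xi$
with $\xi=\xi^\mu(y)\partial/\partial y^\mu$.

We now pass to the WZ gauge centred on the hypersurface $\vartheta=\chi(y)$.
For given $(x,\theta)$, define a curve $c(s)$ and a frame rotation $g(s)$ by
\be
\tilde E(\dot c)=g\cdot(0,\theta),\qquad
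\dot g+\tilde\phi(\dot c)g=0,\qquad c(0)=(x,\chi(x)),\qquad g(0)=1 .
\label{flow}
\ee
The solution depends on $s$ only through $s\theta$, so its Taylor series ends
at order $4N$. Put $F(x,\theta)=c(1)$, $g(x,\theta)=g(1)$ and
\be
E=g^{-1}F^*\tilde E,\qquad
\phi=g^{-1}(F^*\tilde\phi)g+g^{-1}dg,\qquad
\Phi=F^*\tilde\Phi .
\label{relations}
\ee
These are the SUSY invariant relations. They satisfy Eq.(\ref{WZ}) by
Eq.(\ref{flow}). The map $F$ is local and covariant, and it is invertible
because it is the identity at $\chi=0$.

The variation of a pullback is the sum of the variations of the seed and of the
map. Therefore $\delta_\zeta F^*(\cdots)=\Lie_XF^*(\cdots)$, where
\be
F_*X=\xi+\delta_\zeta F .
\label{X}
\ee
Thus $\delta_\zeta\Phi=X\Phi$ is equivalent to Eq.(\ref{hom}), and (a) follows
from (I) with $G=F^{-1}$. Including the variation of $g$, we find
\be
\delta_\zeta E=DK+\iota_XT-\ell E,\qquad
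\delta_\zeta\phi=\iota_XR+D\ell ,
\label{Etr}
\ee
with $K=E(X)$ and $\ell=g^{-1}\tilde\phi(F_*X)g+g^{-1}\delta_\zeta g$.
This is $\Lie_X$ followed by a rotation in the structure group.
At $\theta=0$ we have $g=1$ and $F=(x,\chi(x))$, so that
\be
(k,\epsilon)=\tilde E(Y),\qquad \ell|=\tilde\phi(Y),\qquad
Y=\xi^\mu\frac{\partial}{\partial y^\mu}
+(\zeta+\xi^\mu\partial_\mu\chi)^\alpha\frac{\partial}{\partial\vartheta^\alpha},
\label{param}
\ee
evaluated at $(y,\vartheta)=(x,\chi(x))$. Since Eq.(\ref{WZ}) holds for all
$(e,\chi)$, contracting Eq.(\ref{Etr}) with $\varrho$ gives
\be
\varrho K=-T(X,\varrho)+\ell\cdot(0,\theta),\qquad
\varrho\,\ell=-R(X,\varrho).
\label{rec}
\ee
The operator $\varrho$ counts powers of $\theta$, and each right-hand side
carries an explicit $\theta$. Hence Eq.(\ref{rec}) determines $X$ and $\ell$ in
$4N$ steps from $(k,\epsilon,\ell|)$ and the components of $E$ and $\phi$.
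It is the usual recursion for the residual transformations of the WZ gauge, and
$\chi$ does not occur in it. So $\delta_\zeta$ acts on the composite fields
(\ref{relations}) as an ordinary supergauge transformation with the parameters
(\ref{param}). It is linear in the same sense as in SUGRA.

\medskip\noindent
{\bf (II)} {\it For every $N$ there is a linearization in which, exactly,
$E^a{}_\mu|=e^a{}_\mu$, $\epsilon=\zeta$, $k=0$ and
$\delta_\zeta E^A=\Lie_XE^A$. Its supertranslations are functions of $\zeta$
and of the finitely many components of $E^A$ and their derivatives only.}

\medskip
To show this we take the trivial structure group and the seed
\be
\tilde E^a=w^a+2\br{\vartheta}{d\chi}^a-\br{\vartheta}{d\vartheta}^a,\qquad
\tilde E^\alpha=d\vartheta^\alpha-d\chi^\alpha .
\label{seed1}
\ee
On $\vartheta=\chi$ the first form becomes $w^a+\br{\chi}{d\chi}^a=e^a$.
Eq.(\ref{param}) gives $\epsilon=\zeta$ and
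\be
k^a=w^a(\xi)+\br{\chi}{\xi^\mu\partial_\mu\chi}^a-\br{\chi}{\zeta}^a
=e^a(\xi)+\br{\zeta}{\chi}^a=0 .
\ee
With Eq.(\ref{rec}) this proves (II).

Let us compare this with the earlier formulas. Eq.(\ref{flow}) now reads
\be
\vartheta=\chi(y)+s\theta,\qquad
e^a{}_\mu(y)\,\dot y^\mu=\frac{d}{ds}\Big(s\br{\chi(y)}{\theta}^a\Big),
\qquad y(0)=x .
\ee
For $e^a{}_\mu=\delta^a_\mu$ it integrates to $x=y-\br{\chi}{\vartheta}$,
$\theta=\vartheta-\chi$, which is the shift of \cite{IK}.
For general $e$, put $\hat\theta=\vartheta-\chi$. Then
$\tilde E^a=e^a-d\br{\chi}{\hat\theta}^a-\br{\hat\theta}{d\hat\theta}^a$, whence
\be
T^a(X_1,X_2)|=de^a(\xi_1,\xi_2)-2\br{\zeta_1}{\zeta_2}^a=-\Xi^a(\zeta_1,\zeta_2).
\label{torsion}
\ee
At first order in $\theta$, Eq.(\ref{rec}) gives $K^a=\Xi^a(\zeta,\theta)$,
while $\Lie_\varrho E^a=\iota_\varrho T^a$ shows that the $d\theta$ part of
$E^a$ is $-\frac12\Xi^a(\theta,d\theta)$. Also $E^\alpha=d\theta^\alpha$ and
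$X^\alpha=\zeta^\alpha$. Therefore $X^\mu=\frac12\Xi^\mu(\zeta,\theta)+O(\theta^2)$,
that is,
\be
X^\mu=i\bar\zeta\gamma^\mu\theta
-\kappa^2\,\bar\theta\gamma^\nu\psi\;\bar\zeta\gamma^\rho\psi\;
e_a{}^\mu\partial_{[\nu}e^a{}_{\rho]}+O(\theta^2).
\ee
To this order this is the modified supertranslation of \cite{ST}.\footnote{
Ref.\cite{ST} has $\nabla_\nu e^a{}_\rho$ in place of
$\partial_{[\nu}e^a{}_{\rho]}$. At this order the symmetric part is produced by
a redefinition of $x^\mu$ quadratic in $\theta$.}
Its explicit dependence on $\psi$ is now identified with a field of the
multiplet, the torsion component (\ref{torsion}).

This torsion does not have the standard value. The next statement says
when, and at what cost, the standard value can be reached.

\medskip\noindent
{\bf (III)} {\it (i) For $N\le4$ there is a standard linearization, by an
off-shell SUGRA multiplet, with $k=O(\chi^3)$.
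(ii) In every standard linearization $k$ has a nonzero term of order $\chi$ or
$\chi^3$. (iii) For $N\ge5$, in particular for $N=10$, there is no standard
linearization.}

\medskip
For (i) we use the following known result. For $N\le4$, Eq.(\ref{standard})
and conventional constraints describe off-shell conformal SUGRA
\cite{Howe,BRW}. For $N=1$ one may use instead the old minimal geometry
\cite{old,WB}. In the gauge (\ref{WZ}), all components of the supervielbein and
the connection are covariant functions of a set of unconstrained fields,
including the vierbein, and of finitely many of their derivatives.
As the seed we take this geometry with vierbein $w$, with constant scalars, and
with all other fields zero. It contains no fermionic field, so
\begin{align}
\tilde E^a&=w^a-\br{\vartheta}{d\vartheta}^a+O(\vartheta^2)\,dy
+O(\vartheta^3)\,d\vartheta,\nonumber\\
\tilde E^\alpha&=d\vartheta^\alpha+O(\vartheta)\,dy+O(\vartheta^2)\,d\vartheta .
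\end{align}
The constraints are tensor equations, so they hold also for the composite
fields (\ref{relations}). We have $E^a{}_\mu|=e^a{}_\mu+O(\chi^2)$, and
Eq.(\ref{param}) gives $\epsilon=\zeta+O(\chi^2)$ and
$k=-\br{\zeta}{\chi}-\br{\chi}{\zeta}+O(\chi^3)=O(\chi^3)$. This proves (i).

For (ii) consider any linearization, and put $K^a_j=E^a(X_j)$. From Eq.(\ref{b}),
\[
\delta_1K_2^a=X_1K_2^a-E^a([X_1,X_2])+(L_1K_2)^a+E^a(\delta_1X_2).
\]
We antisymmetrize, and use Eq.(\ref{closure}) and
$dE^a(X_1,X_2)=X_1K^a_2-X_2K^a_1-E^a([X_1,X_2])$. The result is
\be
E^a(\Xi)=-dE^a(X_1,X_2)+\delta_1K^a_2-\delta_2K^a_1-(L_1K_2)^a+(L_2K_1)^a .
\label{identity}
\ee
The parameter $k$ is odd in $\chi$. Suppose that $k=O(\chi^5)$, so that
$\delta k=O(\chi^4)$. Then Eqs.(\ref{identity}) and (\ref{standard}) give
$E^a(\Xi)|=2\br{\epsilon_1}{\epsilon_2}^a+O(\chi^4)$. Write
$\epsilon=\zeta+A\zeta+\cdots$ and
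$E^a{}_\mu|=e^a{}_\mu+B^a{}_be^b{}_\mu+\cdots$, with $A$ and $B$ quadratic in
$\chi$. By Eq.(\ref{Xi}), the terms of order $\chi^2$ are
\be
de^a(\xi_1,\xi_2)=2B^a{}_b\br{\zeta_1}{\zeta_2}^b
-2\br{A\zeta_1}{\zeta_2}^a-2\br{\zeta_1}{A\zeta_2}^a .
\label{obstruction}
\ee
This identity is bilinear in $\zeta_1,\zeta_2$, so it extends to complex spinors.
Take $\zeta_j=\eta_j\pi$, with odd constants $\eta_j$ and one commuting
left-handed spinor $\pi$ of the first SUSY. Then $\br{\zeta_1}{\zeta_2}=0$, and
the right-hand side lies in the null two-plane
$\Pi=\{\pi\sigma^a\bar\rho\,:\,\bar\rho\in\mathbb C^2\}$.
On the left, $\xi_j=\eta_j(\bar\chi^{\dot1}u_1+\bar\chi^{\dot2}u_2)$ for a basis
$u_1,u_2$ of $\Pi$, and so
\be
de^a(\xi_1,\xi_2)=-2\eta_1\eta_2\,\bar\chi^{\dot1}\bar\chi^{\dot2}\,de^a(u_1,u_2).
\ee
Thus $de^a(u_1,u_2)$ would lie in $\Pi$ for every vierbein. This is false,
because $de^a$ at a point is arbitrary, and (ii) follows.

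Hence the order $\chi^3$ in (i) is optimal. The proof used Eq.(\ref{standard})
only at $\theta=0$. It therefore explains why Ref.\cite{ST}, which set $k=0$,
was led to a rotation $L_\alpha{}^a$ outside the Lorentz algebra.

We turn to (iii). The constraint (\ref{standard}) is known to be partially on
shell for $N>4$ \cite{Howe}. We need to know that it restricts the vierbein
itself, whatever the other fields and their vacuum values are, and we prove this
directly. Set $\chi=0$. The vector fields annihilated by $E^a$ are spanned by
\be
D_\alpha=\partial_\alpha+H_\alpha^\mu(x,\theta)\partial_\mu,\qquad
\{D_\alpha,D_\beta\}=\tau^\mu_{\alpha\beta}\partial_\mu ,
\ee
where $H$ is odd in $\theta$ and local in $e$. Eq.(\ref{standard}) says that
$\tau$ takes values in the orbit ${\cal O}$ of its flat value $\tau_0$ under
${\rm GL}(4)\times{\rm GL}(4N)$. By Eq.(\ref{b}), the null covectors of $e$ are
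those $n_\mu$ for which the matrix $n_\mu\tau^\mu|$ is degenerate.

We linearize about $e^a{}_\mu=\delta^a_\mu$, where $H=H(\theta)$, and consider
plane waves $e^{ipx}$ with $p^2\ne0$. Let ${\cal G}$ send an infinitesimal
change of superspace coordinates to the resulting $\delta H$, and let ${\cal C}$
send $\delta H$ to the part of $\delta\tau$ normal to ${\cal O}$. These are
finite matrices, and ${\cal CG}=0$. We claim that for $N\ge5$ and suitable $p$,
\be
\ker{\cal C}={\rm im}\,{\cal G}.
\label{exact}
\ee
This implies (iii). For every $\delta e$ gives some $\delta H\in\ker{\cal C}$,
so by Eq.(\ref{exact}) it would change the null cones only by a coordinate
transformation. Then every $\delta g_{\mu\nu}$ would be a combination of
$p_{(\mu}v_{\nu)}$ and $\eta_{\mu\nu}$, but these span only five of the ten
polarizations.

It suffices to prove Eq.(\ref{exact}) in flat superspace. Indeed, the rescaling
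$(x,\theta)\to(t^2x,t\theta)$ turns the problem at momentum $p/t^2$ into the
problem at momentum $p$ with background $t^{-1}H(t\theta)$. At $t=0$ this
background is flat superspace, up to a linear change of $\theta$ and a shift of
$x$ quadratic in $\theta$. The matrices ${\cal G}$ and ${\cal C}$ are continuous
in $t$, so for small $t$ their ranks are at least those at $t=0$.
Since ${\cal CG}=0$, Eq.(\ref{exact}) persists for small $t$.

In flat superspace ${\cal C}\,\delta H=0$ means that, for some superfields $A$ and $B$,
\be
D_\alpha\delta H^\mu_\beta+D_\beta\delta H^\mu_\alpha
=B^\mu{}_\nu\tau^\nu_{0\,\alpha\beta}
+A_\alpha{}^\gamma\tau^\mu_{0\,\gamma\beta}
+A_\beta{}^\gamma\tau^\mu_{0\,\gamma\alpha}.
\label{lin}
\ee
We pass to two-component notation, with a basis of dotted spinors in which
$\{D^i_\alpha,\bar D_{\beta j}\}=\delta^i_j\varepsilon_{\alpha\beta}$ on our
plane waves. This is possible because $p^2\ne0$. We then project on light-like
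directions, as in \cite{Witten}. For independent commuting spinors
$\pi,\bar\pi$, let $n_\mu$ be the null covector bilinear in them for which
$n_\mu\tau_0^\mu$ annihilates both. Put
\begin{gather*}
d^i=\pi^\alpha D^i_\alpha,\qquad \bar d_i=\bar\pi^\alpha\bar D_{\alpha i},\qquad
P=\varepsilon_{\alpha\beta}\pi^\alpha\bar\pi^\beta,\\
a^i=n_\mu\pi^\alpha\delta H^{i\mu}_\alpha,\qquad
\bar a_i=n_\mu\bar\pi^\alpha\delta\bar H^\mu_{\alpha i}.
\end{gather*}
The $A$ terms drop out of the projected Eq.(\ref{lin}). For each $i$ (no sum) it gives
\be
d^ia^i=0,\qquad \bar d_i\bar a_i=0,\qquad d^i\bar a_i+\bar d_ia^i=h(\pi,\bar\pi),
\ee
where $h$ comes from $B$, has bidegree $(2,2)$ and is independent of $i$.
Since $(d^i)^2=(\bar d_i)^2=0$ and $\{d^i,\bar d_i\}=P$, we obtain
\be
d^ih=Pa^i,\qquad \bar d_ih=P\bar a_i .
\label{dh}
\ee
At $\bar\pi=\pi$ we have $P=0$, so all $d^i$ and $\bar d_i$ annihilate the
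quartic $q=h(\pi,\pi)$. Suppose that $q\ne0$. We may choose the spinor basis so
that $q(0)\ne0$ for $\pi=(1,s)$. The equations $(D^i_1+sD^i_2)q(s)=0$ give
\be
D^1_1\cdots D^N_1\,q(s)=(-s)^ND^1_2\cdots D^N_2\,q(s).
\ee
The left-hand side has degree at most four in $s$. On the right, the coefficient
of $s^N$ is $\pm D^1_2\cdots D^N_2q(0)$. It is nonzero, because
$\bar D_{1i}q(0)=0$ implies that $\bar D_{1N}\cdots\bar D_{11}$ maps it back to
$\pm q(0)$. Hence $N\le4$.

For $N\ge5$ we conclude that $q=0$. Then $P$ divides $h$, so that
$h=P\,n_\mu v^\mu$ for some superfield $v^\mu$. Eq.(\ref{dh}) gives
$a^i=d^i(n_\mu v^\mu)$ and $\bar a_i=\bar d_i(n_\mu v^\mu)$.
A tensor $t_\alpha{}^{\gamma\dot\gamma}$ with
$\pi^\alpha\pi_\gamma t_\alpha{}^{\gamma\dot\gamma}=0$ for all $\pi$ is
proportional to $\delta_\alpha^\gamma$. Applying this and its dotted version to
$\delta H-Dv$, we find, in $4N$-component notation,
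\be
\delta H^\mu_\alpha=D_\alpha v^\mu+\tau^\mu_{0\,\alpha\beta}v^\beta
\ee
for some $v^\beta$. This is the general element of ${\rm im}\,{\cal G}$.
Eq.(\ref{exact}) follows, and the proof of (III) is complete.

Let us now specialize to $N=1$ and consider the action. We use the old minimal
multiplet $(\hat e^a{}_\mu,\lambda_\mu,M,b_a)$, which has $12+12$ components,
and an unconstrained chiral superfield $Z$ with components
$(z,\omega_\alpha,{\cal F})$. In the notation of \cite{WB}, let
\begin{gather}
S_{\rm L}=\int d^4x\,d^4\theta\,E\,(-3+\bar ZZ)
+\Big(\int d^4x\,d^2\Theta\,2{\cal E}\,W(Z)+{\rm c.c.}\Big),\nonumber\\
W=m+fZ+mZ^2,\qquad f^2-3m^2=\frac1{\kappa^2},
\label{SL}
\end{gather}
where $m$ and $f$ are real and $m$ is arbitrary. As the seed we choose
\be
\varphi_0:\qquad \hat e=w,\quad M=-3m,\quad {\cal F}=-f,\quad
\lambda_\mu=b_a=z=\omega_\alpha=0 .
\label{seed2}
\ee
Apart from the vierbein, all its component fields are constant, as anticipated
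in \cite{ST}.

\medskip\noindent
{\bf (IV)} {\it Let $\delta_S(\chi)$ be the usual local SUSY transformation of
these multiplets \cite{WB}, with the parameter $\chi(x)$ held fixed. The fields
\be
\varphi(e,\psi)=\sum_{n=0}^5\frac1{n!}\,\delta_S(\chi)^n\varphi\,
\Big|_{\varphi=\varphi_0}
\label{composite}
\ee
transform under Eq.(\ref{NL}) by the usual SUGRA laws, with the parameters
(\ref{param}). Moreover
\be
S_{\rm L}[\varphi(e,\psi)]=S_{\rm SGM}[e,\psi],
\label{equal}
\ee
and $\varphi(e,\psi)$ solves all field equations of $S_{\rm L}$ if and only if
$(e,\psi)$ solves those of SGM.}

\medskip
To see this, keep the seed fixed and repeat the construction (\ref{flow}) from
the hypersurface $\vartheta=r\chi$, $0\le r\le1$. The derivative with respect to
$r$ is a transformation (\ref{Etr}) with
$Y=\chi^\alpha\partial/\partial\vartheta^\alpha$. The seed is in WZ gauge, so its
parameters are $(k,\epsilon,\ell|)=(0,\chi,0)$. The component fields of
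Eq.(\ref{relations}) are therefore obtained from $\varphi_0$ by the finite
transformation $\exp\delta_S(\chi)$, which is the St\"uckelberg transformation
used in \cite{Stu}. They are also restrictions to $\vartheta=\chi$ of functions
and one-forms at most quartic in $\vartheta$. So the series stops at
$\chi^4d\chi$, which gives Eq.(\ref{composite}) and the first assertion.
If we write $\delta_S(\epsilon)\lambda_\mu=2\nabla_\mu\epsilon$ at $\varphi_0$,
the first terms are
\begin{align}
\hat e^a{}_\mu&=w^a{}_\mu-i\kappa^2\bar\psi\gamma^a\nabla_\mu\psi+O(\psi^4),&
\lambda_\mu&=2\kappa\nabla_\mu\psi+O(\psi^3),\nonumber\\
z&=-f\kappa^2\psi^\alpha\psi_\alpha+O(\psi^4),&
\omega_\alpha&=-\sqrt2f\kappa\,\psi_\alpha+O(\psi^3),
\end{align}
with two-component spinors in the second line.

The finite transformation leaves $S_{\rm L}$ invariant and maps solutions to
solutions. It is thus enough to prove the remaining assertions at $\varphi_0$.
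The off-shell component Lagrangian (\cite{WB}, Chap.~XXI), divided by
$\det\hat e$, is
\be
-\frac12\Omega(\hat e)-\frac13|M|^2+|{\cal F}|^2
+\Big(W'(z){\cal F}-W(z)M^*-\frac13z{\cal F}^*M^*+{\rm c.c.}\Big)+\cdots ,
\ee
where the omitted terms are at least quadratic in $z$, $z^*$, $b_a$ and the
fermions. At $\varphi_0$ it equals $-\frac12\Omega(w)+3m^2-f^2$, which proves
Eq.(\ref{equal}). The equations of $b_a$ and of the fermions hold trivially.
Those of ${\cal F}$, $M^*$ and $z$ become
\be
{\cal F}^*+f=0,\qquad \frac13M+m=0,\qquad
2m{\cal F}-fM^*-\frac13{\cal F}^*M^*=0 .
\ee
All three hold at $\varphi_0$; the last one is the reason for the term $mZ^2$ in
$W$. Only the Einstein equation of $w$ remains. This is also the complete field
equation of Eq.(\ref{SGM}), since $(e,\psi)\to(w,\psi)$ is an invertible local
change of variables. This proves (IV).

We can now answer the question raised in \cite{ST} about the theories of
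Refs.\cite{LR}. The seed has $\tilde Z=-f\Theta^2$, and so the composite
superfield obeys $Z^2=0$. With this constraint Eq.(\ref{SL}) is the action of
pure de Sitter SUGRA \cite{dS}, which is equivalent to those theories
\cite{brane}. In the unitary gauge $\omega_\alpha=0$, and after the auxiliary
fields are eliminated, its fields are a vierbein and a gravitino. By
Eqs.(\ref{seed2}) and (\ref{composite}), $N=1$ SGM is the sector in which this
vierbein is $w$ and this gravitino is zero.

The truncation cannot be promoted to an equivalence. In the variables $(w,\psi)$
the action (\ref{SGM}) does not contain $\psi$, for any $N$. Every $\psi(x)$ is
therefore allowed by the field equations, and the quadratic fermion action
around any bosonic solution vanishes. So no invertible local field redefinition
turns SGM into a theory with a propagating spin-3/2 field. The invariance of $w$
under local shifts of $\psi$ was noticed in \cite{STS,ST}, where it was argued
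not to remove $\psi$. We differ on this point: since the action depends on $w$
alone, these shifts are gauge symmetries, and a dynamical gravitino requires
terms beyond Eq.(\ref{SGM}).

Let us summarize. The homogeneous transformation law of \cite{ST} holds exactly
for all supertranslations which represent the SGM algebra, and only for these.
Eqs.(\ref{flow}), (\ref{relations}) and (\ref{seed1}) give such
supertranslations and the SUSY invariant relations for every $N$, with an
elementary graviton and a global parameter. The standard torsion constraint can
be imposed precisely for $N\le4$, at the cost of a compensating GCT whose best
possible order is $\psi^3$. For $N=1$ the composite fields (\ref{composite})
embed SGM in the L SUSY theory (\ref{SL}) as a consistent truncation.
Statement (III) concerns off-shell linearizations and does not exclude on-shell
ones for $N\ge5$. We have not determined the smallest multiplet with the
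properties in (II), nor the analogue of the action (\ref{SL}) for $N\ge2$.

\end{document}
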